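# Ranks of convolution powers on abelian varieties: a short proof of Krämer's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krämer proved that the generic ranks of the convolution powers and symmetric convolution powers of a clean semisimple perverse sheaf with finite spectrum have rational generating series, the second with a functional equation. We give a short proof. The trace of a permutation on the generic stalk is a polynomial in its cycle lengths, even in each of them, and the whole theorem follows by expanding this polynomial in monomials.

## 1. The theorem

Let $A$ be a complex abelian variety of dimension $g\ge1$. Sheaves have complex coefficients. For a constructible complex $K$, put $h^i(K)=\dim H^i(A,K)$ and $\chi(K)=\sum(-1)^ih^i(K)$. A perverse sheaf $Q$ has stalk cohomology only in degree $-g$ at a general point. Its dimension is the *generic rank* $\operatorname{rk}Q$.

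A simple perverse sheaf $Q$ is *negligible* if $\chi(Q)=0$. A semisimple perverse sheaf $P$ is *clean* if it has no negligible simple summand. Its *spectrum* $\mathcal S$ is the set of isomorphism classes of rank one local systems $L$ such that $H^i(A,P\otimes L)\ne0$ for some $i\neq0$.

Let $a:A^n\to A$ be the sum. The symmetric group $\mathfrak S_n$ acts on $P^{*n}=Ra_*(P^{\boxtimes n})$. By the decomposition theorem [Mo], every direct summand $K$ of $P^{*n}$ is a finite sum of shifts $Q[m]$ of simple perverse sheaves. By generic vanishing [KW], $m=0$ unless $Q$ is negligible. Discarding the negligible terms therefore leaves a perverse sheaf $K^{\rm cl}$, the *clean part* of $K$. The Tannakian tensor and symmetric powers of $P$ are
$$P^n=(P^{*n})^{\rm cl},\qquad S^nP=\big((P^{*n})^{\mathfrak S_n}\big)^{\rm cl}.$$

**Theorem 1** (Krämer [Kr, Theorem 1.1]). *Let $P$ be a clean semisimple perverse sheaf with finite spectrum, and put $\chi=\chi(P)$. Then*
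$$Z(t):=\sum_{n\ge1}\operatorname{rk}(P^n)\,t^n=\frac{t f(t)}{(1-\chi t)^{g+1}},\qquad 
\tilde Z(t):=\sum_{n\ge1}\operatorname{rk}(S^nP)\,t^n=\frac{t\tilde f(t)}{(1-t)^{2g+\chi}},$$
*where $f,\tilde f\in\mathbb Z[t]$ satisfy $\deg f\le g-1$, $\deg\tilde f\le 2g-2$ and $\tilde f(t)=t^{2g-2}\tilde f(1/t)$.*

### Previous work

The only earlier proof I know is Krämer's. It writes each series as the contribution of the full convolution minus that of the negligible summands, and computes the resulting series explicitly.

The full convolution is handled with MacPherson's Chern class transformation [MP], its product formula [Kw] and the Fourier transform to the dual abelian variety [Be]. The symmetric powers also need the theorem of Cappell, Maxim, Schürmann, Shaneson and Yokura on characteristic classes of symmetric products [CMSSY]. The negligible part is handled with pre-$\lambda$-structures on Grothendieck rings. The functional equation is then checked separately for the two parts, in one case through the symmetry of the Eulerian polynomials. The later papers [MS] and [Kr2] develop the characteristic class and $\lambda$-ring methods further.

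### What is new

The proof below uses none of the tools in the preceding paragraph. It rests on the following statement.

**Theorem 2.** *For $P$ as in Theorem 1, there are symmetric polynomials $C_k\in\mathbb Q[r_1,\dots,r_k]$, with $C_0=0$, that have the following properties.*

**(a)** *$C_k$ has total degree at most $2g$ and is even in each variable.*

**(b)** *$C_k(r_1,\dots,r_{k-1},0)=\chi\, C_{k-1}(r_1,\dots,r_{k-1})$.*

**(c)** *For $\sigma\in\mathfrak S_n$ with cycle lengths $r_1,\dots,r_k$, put $C(\sigma)=C_k(r_1,\dots,r_k)$. Then every idempotent $\varepsilon=\sum\varepsilon_\sigma\sigma\in\mathbb Q[\mathfrak S_n]$ satisfies*
$$\operatorname{rk}\,(\varepsilon P^{*n})^{\rm cl}=\sum_\sigma\varepsilon_\sigma\, C(\sigma).$$

Theorem 2 could also be extracted from the explicit formulas in [Kr, Theorem 6.3]. The new contribution is a direct proof of it, by the Hopf trace argument and Gauss–Bonnet on smooth varieties, together with the observation that it implies all of Theorem 1. The degree bound in (a) gives the denominators, and evenness gives the functional equation. No coefficient of $C_k$ has to be computed.

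Some of the ideas are borrowed. Detecting negligible summands by cohomology in degrees $|i|\ge g$ is Krämer's idea, and Lemma 4 is a variant of [Kr, Proposition 3.1] with a polynomial weight. Averaging traces of permutations goes back to Macdonald [Ma] and also underlies [CMSSY]. Lemma 3 is classical; compare [Ve]. For curves, a Gauss–Bonnet computation on fibres of weighted sum maps appears in [GV, §4]. Everything we need from these sources is proved below.

### Background used

We use resolution of singularities and standard sheaf theory, including the vanishing $H^i(A,Q)=0$ for perverse $Q$ and $|i|>g$ [BBD, 4.2.4]. Like [Kr], we also use two general structure theorems.

* **Hard Lefschetz** ([Mo]; see [dC, Theorem 2.1.1]). A semisimple perverse sheaf $Q$ on $A$ satisfies $h^i(Q)=h^{-i}(Q)$.
* **Structure of negligible sheaves** ([We, Theorem 2], [Sch, Theorem 7.6]). A negligible simple perverse sheaf on $A$ is a shift of $M\otimes q^*Q'$. Here $M$ is a rank one local system, $q:A\to A'$ is a quotient with connected kernel, and $Q'$ is a simple perverse sheaf on $A'$ with $\chi(Q')>0$.

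## 2. Two lemmas

Let $e$ denote the Euler characteristic with compact supports. For a constructible function $\psi$ on a variety $Y$, write $\int_Y\psi=\sum_c c\cdot e(\psi^{-1}(c))$. Integration along the fibres of a morphism preserves constructibility and satisfies Fubini's theorem. Write $\operatorname{str}$ for the alternating sum of traces on a graded vector space.

**Lemma 3.** *Let a finite cyclic group $\langle\sigma\rangle$ act on a projective variety $F$. Let $E$ be a bounded equivariant complex of sheaves with constructible cohomology. Then*
$$\operatorname{str}\big(\sigma\mid H^*(F,E)\big)=\int_{y\in F^\sigma}\operatorname{str}\big(\sigma\mid\mathcal H^*(E)_y\big).$$

*Proof.* By the hypercohomology spectral sequence, we may assume that $E$ is a single sheaf. Stratify $F/\langle\sigma\rangle$ so that over each stratum the quotient map is a covering and $E$ is locally constant. Choose a compatible finite triangulation. If we use cohomology with compact supports, both sides are sums of contributions from the preimages of the open simplices $\Delta$.

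Such a preimage is a disjoint union of copies of $\Delta$, permuted cyclically by $\sigma$. If there are several copies, $\sigma$ preserves none of them, and both contributions vanish. If there is one, $\sigma$ fixes it pointwise and $E$ is constant on it. Both contributions are then $(-1)^{\dim\Delta}\operatorname{tr}(\sigma\mid E_y)$. ∎

Taking $\sigma=1$ shows that $\chi(K)$ depends only on the dimensions of the stalks of $K$. In particular, $\chi(K\otimes L)=\chi(K)$ for every rank one local system $L$.

There is an isomorphism $a^*L\cong L^{\boxtimes n}$. It is $\mathfrak S_n$-equivariant, because this can be checked at the origin. The projection and Künneth formulas thus give an equivariant isomorphism
$$H^*(A,P^{*n}\otimes L)\cong H^*(A,P\otimes L)^{\otimes n},\tag{1}$$
where permutations act on the right with the Koszul signs.

From now on, $P$ is as in Theorem 1. Consider the polynomial
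$$w(i)=\binom{i+g-1}{2g}=\frac{(i+g-1)(i+g-2)\cdots(i-g)}{(2g)!}.$$
It has degree $2g$, it vanishes at the integers $-g<i\le g$, and its $2g$-th finite difference is $1$.

**Lemma 4.** *For every direct summand $K$ of $P^{*n}$ and general $x\in A$,*
$$(-1)^g\operatorname{rk}K^{\rm cl}=\sum_i(-1)^i\dim\mathcal H^i(K)_x\;-\;\sum_{L\in\mathcal S}\sum_i(-1)^iw(i)\,h^i(K\otimes L).\tag{2}$$

*Proof.* Both sides are additive, so let $K=Q[m]$ with $Q$ simple.

Suppose first that $\chi(Q)\ne0$, so that $m=0$. The simple perverse sheaves $\mathbb C_A[g]$ and $Q\otimes L$ have different Euler characteristics. Hence
$$H^{-g}(A,Q\otimes L)=\operatorname{Hom}(\mathbb C_A[g],Q\otimes L)=0.$$
So $Q\otimes L$ has cohomology only in degrees where $w$ vanishes, and (2) is the definition of the generic rank.

Now suppose that $\chi(Q)=0$. We must show that the right side of (2) is zero. For $L\notin\mathcal S$, the cohomology $H^*(A,K\otimes L)$ is concentrated in degree $0$ by (1). Its Euler characteristic is zero, so it vanishes.

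Write $Q$ as a shift of $M\otimes q^*Q'$, as in the structure theorem. Topologically, $q$ is the projection $A'\times\ker q\to A'$. For any rank one local system $L'$ on $A'$, the cohomology of $K\otimes M^{-1}\otimes q^*L'$ is therefore a shift of
$$H^*(A',Q'\otimes L')\otimes H^*(\ker q,\mathbb C).$$
This is nonzero because $\chi(Q')>0$. Thus the pairwise distinct local systems $M^{-1}\otimes q^*L'$ all lie in $\mathcal S$. Since $\mathcal S$ is finite, $A'$ is a point. So $K=M[c]$ for some integer $c$, and $M^{-1}\in\mathcal S$.

A nontrivial rank one local system on a torus has no cohomology, so only $L=M^{-1}$ contributes to (2). The right side is
$$(-1)^c\Big(1-\sum_{j=0}^{2g}(-1)^j\binom{2g}{j}w(j-c)\Big).$$
The sum is a $2g$-th finite difference of $w$, so the expression is zero. ∎

## 3. Proof of Theorem 2

Put
$$\phi(y)=\sum_i(-1)^i\dim\mathcal H^i(P)_y,\qquad b_L(i)=(-1)^ih^i(P\otimes L).$$
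For $r\in\mathbb Z^k$ and general $x\in A$, define
$$G_k(r)=\int_{\{y\in A^k\,:\ r_1y_1+\dots+r_ky_k=x\}}\phi(y_1)\cdots\phi(y_k),$$
$$N_k(r)=\sum_{L\in\mathcal S}\ \sum_{i\in\mathbb Z^k}b_L(i_1)\cdots b_L(i_k)\;w(r_1i_1+\dots+r_ki_k),$$
and set $C_k=(-1)^g(G_k-N_k)$. These are symmetric functions of $r$. We have $C_0=0$, because $x\ne0$ and $w(0)=0$.

**Proof of (a).** The function $N_k$ is a polynomial of degree at most $2g$, because $w$ is. Hard Lefschetz gives $b_L(-i)=b_L(i)$. The substitution $i_j\mapsto-i_j$ then shows that $N_k$ is even in $r_j$.

To treat $G_k$, write $\phi$ as an integer combination of functions $y\mapsto e(p^{-1}(y))$, where each $p$ is a morphism from a smooth connected projective variety to $A$. This is possible by induction on the dimension of the support. Indeed, a resolution of an irreducible closed subvariety $Y$ gives such a function that is supported on $Y$ and is generically $1$ there.

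By Fubini, $G_k(r)$ is then a linear combination, with coefficients independent of $r$, of numbers $e(F_r)$. Here $F_r$ is the general fibre of a map
$$s_r=r_1p_1+\dots+r_kp_k:\ X=X_1\times\dots\times X_k\longrightarrow A,$$
each $X_j$ is smooth, connected and projective, and $p_j$ factors through $X_j$.

The class of a point of $A$ is a product $\alpha_1\cdots\alpha_{2g}$ of classes in $H^1(A,\mathbb Z)$, and $s_r^*\alpha_\nu=\sum_j r_jp_j^*\alpha_\nu$. The fibre $F_r$ is smooth, possibly empty, and Poincaré dual to $s_r^*(\alpha_1\cdots\alpha_{2g})$. Its normal bundle is trivial, so its total Chern class is the restriction of $c(TX)$. Gauss–Bonnet gives
$$e(F_r)=\Big\langle c(TX)\prod_{\nu=1}^{2g}\big(r_1p_1^*\alpha_\nu+\dots+r_kp_k^*\alpha_\nu\big),\ [X]\Big\rangle .$$
This is a homogeneous polynomial of degree $2g$ in $r$. In the product over $\nu$, the coefficient of $r_1^{d_1}\cdots r_k^{d_k}$ has cohomological degree $d_j$ on the factor $X_j$. The class $c(TX)=\prod_j c(TX_j)$ has even degree on each factor, and each factor has even real dimension. So this coefficient contributes zero unless every $d_j$ is even.

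**Proof of (b).** If $r_k=0$, the last variable separates in both definitions. In $G_k$ it contributes the factor $\int_A\phi=\chi$. In $N_k$ it contributes the factor $\sum_ib_L(i)=\chi(P\otimes L)=\chi$.

**Proof of (c).** Let $\sigma$ have cycle lengths $r=(r_1,\dots,r_k)$. Let $V$ be a finite-dimensional graded vector space, and put $b(i)=(-1)^i\dim V^i$. For any function $\psi:\mathbb Z\to\mathbb Q$,
$$\sum_i(-1)^i\psi(i)\operatorname{tr}\big(\sigma\mid (V^{\otimes n})^i\big)=\sum_{i\in\mathbb Z^k}b(i_1)\cdots b(i_k)\,\psi(r_1i_1+\dots+r_ki_k).\tag{3}$$
To see this, choose a homogeneous basis of $V$. Only the basis tensors that are constant along each cycle contribute to the trace. If $v$ has degree $i$, a cycle of length $m$ multiplies $v^{\otimes m}$ by the Koszul sign $(-1)^{(m-1)i}$. The degree of $v^{\otimes m}$ contributes the sign $(-1)^{mi}$. The product of these signs is $(-1)^i$, which proves (3).

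Apply Lemma 4 to $K=\varepsilon P^{*n}$. Each dimension in (2) is the trace of $\varepsilon$ on the corresponding cohomology group of $P^{*n}$ or its twist. By linearity, it suffices to evaluate the two terms of (2) with these dimensions replaced by the traces of $\sigma$.

By (1) and by (3) with $\psi=w$, the sum over $\mathcal S$ becomes $N_k(r)$.

By proper base change, the first term becomes $\operatorname{str}(\sigma\mid H^*(F,P^{\boxtimes n}))$, where $F=a^{-1}(x)$. A point of $F^\sigma$ has one coordinate $y_j$ for each cycle, subject to $\sum r_jy_j=x$. The stalk cohomology at this point is $\bigotimes_j(\mathcal H^*(P)_{y_j})^{\otimes r_j}$. Applying (3) with $\psi=1$ to each cycle shows that the supertrace of $\sigma$ on it is $\phi(y_1)\cdots\phi(y_k)$. By Lemma 3, the first term is $G_k(r)$.

The difference of the two terms is $(-1)^gC(\sigma)$, which proves (c). ∎

## 4. Proof of Theorem 1

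Let $D_j$ be the sum of those terms of $C_j$ that involve all $j$ variables. By (a), it is a linear combination of monomials
$$r_1^{2m_1}\cdots r_j^{2m_j}\qquad\text{with all } m_i\ge1\text{ and } m_1+\dots+m_j\le g.\tag{4}$$
Since also $C_0=0$, we have $D_j=0$ unless $1\le j\le g$.

The terms of $C_k$ involving exactly the variables $r_I=(r_i)_{i\in I}$ are unchanged when the other variables are set to zero. By symmetry and (b), it follows that
$$C_k(r)=\sum_{I\subseteq\{1,\dots,k\}}\chi^{k-|I|}D_{|I|}(r_I).\tag{5}$$

**Convolution powers.** Put $d_j=D_j(1,\dots,1)$. By (c) with $\varepsilon=1$ and by (5),
$$\operatorname{rk}P^n=C_n(1,\dots,1)=\sum_{j\le n}\binom nj\chi^{n-j}d_j.$$
Therefore
$$Z(t)=\sum_{j=1}^g\frac{d_j\,t^j}{(1-\chi t)^{j+1}},\qquad f(t)=\sum_{j=1}^g d_j\,t^{j-1}(1-\chi t)^{g-j}.$$
In particular, $f$ is a polynomial of degree at most $g-1$.

**Symmetric powers.** There are $n!/(r_1\cdots r_k)$ ways to choose a permutation of $n=\sum r_i$ letters together with an ordering of its cycles so that the lengths are $r_1,\dots,r_k$. Hence (c), with $\varepsilon=\frac1{n!}\sum\sigma$, gives
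$$\tilde Z(t)=\sum_{k\ge1}\frac1{k!}\sum_{r_1,\dots,r_k\ge1}C_k(r)\prod_{i=1}^k\frac{t^{r_i}}{r_i}.$$
Insert (5). Each index outside $I$ contributes the factor $\lambda=\chi\sum_{r\ge1}t^r/r=-\chi\log(1-t)$. Writing
$$E_j=\sum_{r_1,\dots,r_j\ge1}D_j(r)\prod_{i=1}^j\frac{t^{r_i}}{r_i},$$
we obtain
$$\tilde Z(t)=\sum_{j=1}^g\sum_{k\ge j}\frac1{k!}\binom kj\lambda^{k-j}E_j=(1-t)^{-\chi}\sum_{j=1}^g\frac{E_j}{j!}.\tag{6}$$

Put $u=t/(1-t)^2$. For $m\ge1$, the binomial series gives
$$u^m=\sum_{r\ge1}\binom{r+m-1}{2m-1}t^r,\qquad \binom{r+m-1}{2m-1}=\frac{r}{(2m-1)!}\prod_{l=1}^{m-1}(r^2-l^2).$$
The coefficient is an odd polynomial in $r$ of degree exactly $2m-1$. These polynomials form a basis of the odd polynomials, so $\sum_{r\ge1}r^{2m-1}t^r$ is a linear combination of $u,\dots,u^m$.

A monomial (4) contributes $\prod_i\big(\sum_{r\ge1} r^{2m_i-1}t^r\big)$ to $E_j$. As $\sum m_i\le g$, each $E_j$ is a linear combination of $u,\dots,u^g$. By (6), there are rational numbers $\gamma_m$ with
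$$\tilde Z(t)=(1-t)^{-\chi}\sum_{m=1}^g\gamma_mu^m,\qquad \tilde f(t)=\sum_{m=1}^g\gamma_m\,t^{m-1}(1-t)^{2g-2m}.$$
Every summand of $\tilde f$ has degree at most $2g-2$ and is fixed by $h(t)\mapsto t^{2g-2}h(1/t)$. This gives the degree bound and the functional equation.

Finally, $f=(1-\chi t)^{g+1}Z/t$ and $\tilde f=(1-t)^{2g+\chi}\tilde Z/t$ have integer coefficients, because $Z$ and $\tilde Z$ lie in $t\,\mathbb Z[[t]]$. ∎

## 5. A numerical check

Let $g=4$ and $P=\mathbb C_\Theta[3]$, where $\Theta$ is a smooth principal theta divisor of class $\theta$. By weak Lefschetz and duality, $\mathcal S$ consists of the trivial local system. Together with $\chi=24$, they also give $b(0)=66$, $b(\pm1)=-28$, $b(\pm2)=8$ and $b(\pm3)=-1$.

The values of $w(i)+w(-i)$ at $i=4,5,6$ are $1,10,54$. Hence
$$N_2(1,1)=120-16\cdot10+54=14,\qquad N_1(2)=8-54=-46.$$
Also $G_2(1,1)=e(\Theta\cap(x-\Theta))=3\theta^4=72$ and $G_1(2)=0$. Theorem 2 gives
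$$\operatorname{rk}P^2=72-14=58,\qquad\operatorname{rk}S^2P=\tfrac12(58+46)=52,$$
in agreement with [Kr, Example 1.5].
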